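\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cbar{\overline{\CC}}
\def\smm{\setminus}
\def\tei{\mathrm{Teich}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theoremA}{Theorem A}

\begin{document}
\title{Constant Thurston pullback mappings \\ beyond polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui and Wang showed that regular or mixing polynomials with constant Thurston pullback mapping satisfy McMullen's condition. We prove this for every regular or mixing rational map with at least five marked points, and the number five is optimal. With four marked points, the condition fails in the regular case exactly when the points do not lie on a circle, and in the mixing case we list all the exceptions. We also construct infinitely many new examples.
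\end{abstract}

\section{Introduction}
A branched covering between marked spheres pulls back complex structures, and so induces a holomorphic map between Teichm\"uller spaces. This {\it Thurston pullback mapping} is the main tool in Thurston's characterization of post-critically finite rational maps \cite{DH}.

Buff, Epstein, Koch and Pilgrim \cite{BEKP} observed that the pullback mapping can be constant. Their examples, due to McMullen, are compositions passing through a sphere with three marked points, and they asked whether all examples arise in this way. Saenz \cite{Sae1} found one of degree four that does not. More examples occur among nearly Euclidean Thurston maps \cite{CFPP,Sae2}. Filom \cite{F} obtained restrictions from the rank of the pullback mapping, and discussed Saenz's example as a Latt\`es map.

The closest earlier work is that of Cui and Wang \cite{CW}. They considered the case where some marked point does not lie over a critical value, and proved that every {\it polynomial} of this kind with constant pullback mapping is of McMullen's type. They also found a rational map of degree twelve that is neither of McMullen's type nor of Saenz's.

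In this paper, we drop the polynomial hypothesis and determine exactly when their conclusion holds for a rational map. As in \cite{CW}, we start by moving a regular value. Their argument then uses the tree of a polynomial, which has no counterpart here. We count instead the points where two branches of $f^{-1}$ meet, and combine this count with a theorem of Myerson \cite{M} on products of sines.

The results are stated in \S2. We develop the basic tools in \S3 and construct the examples in \S4. The mixing case is proved in \S5 and the regular case in \S6.

\section{Main result}
We use the terminology of \cite{CW}. Write $V_f$ for the set of critical values of a rational map $f$, and $\mu_m$ for the group of $m$-th roots of unity. A circle in $\cbar$ may pass through $\infty$.

A {\bf marked rational map} $(f,A)$ consists of a rational map with $\deg f\ge2$ and a finite set $A\subset\cbar$ with $\#A\ge3$. It is {\bf trivial} if $\#A=3$. Let $B\supset f(A)\cup V_f$ be a finite set with $\#B\ge3$. For each orientation preserving homeomorphism $\phi_0$ of $\cbar$ there is another one, $\phi_1$, such that $\phi_0\circ f\circ\phi_1^{-1}$ is rational. The {\bf Thurston pullback mapping} is
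$$
\sigma_{f,A,B}:\tei(\cbar,B)\to\tei(\cbar,A),\qquad[\phi_0]\mapsto[\phi_1].
$$

\begin{definition}
We call $(f,A)$ a {\bf CTP} map if $\sigma_{f,A,B}$ is constant. This does not depend on the choice of $B$.
\end{definition}

The {\bf regular set} of $(f,A)$ is $E=A\smm f^{-1}(V_f)$. The map is {\bf regular} if $E=A$, {\bf branched} if $E=\emptyset$, and {\bf mixing} in the remaining case. A {\bf Belyi map} is a rational map of degree at least two with at most three critical values. We say that $(f,A)$ satisfies {\bf McMullen's condition} if $f=g\circ s$, where $g$ is rational, $s$ is a Belyi map and $\#(s(A)\cup V_s)=3$.

We say that $(f,A)$ {\bf factors through} $(s,A')$ if $A=\phi(A')$ and $f\circ\phi=g\circ s$ for a M\"obius map $\phi$ and a rational map $g$. Pullback mappings compose, so a map that factors through a CTP map is a CTP map.

\vskip 0.24cm
Put $\omega=e^{2\pi i/3}$, $\theta=i\sqrt3$ and $\Lambda=\ZZ[\omega]$, and let $\wp$ be the Weierstrass function of $\Lambda$. We need two kinds of {\bf models}.
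\begin{itemize}
\item[(1)] The map of degree eight
$$
Q(z)=z^6-6z^2-\frac{3}{z^2},
$$
with marked set $\{c+r,\,c+\omega r,\,c+\omega^2r,\,\infty\}$, where $c(c^3+r^3)=1$.
\item[(2)] Let $x\in\QQ(\omega)$ with $2\theta x\notin\Lambda$, and let $\wp_x$ be the Weierstrass function of the lattice $\Lambda_x=\Lambda+2\theta x\Lambda$. The map $R_x$ of degree $3[\Lambda_x:\Lambda]$ is defined by
$$
R_x(\wp(u))=\wp_x(u-\theta x)^3,
$$
with marked set $\{\wp(x+y),\,\wp(x+\omega y),\,\wp(x+\omega^2y),\,\wp(\theta x)\}$, where $y\in\CC$.
\end{itemize}
In both cases the parameter, $(c,r)$ or $y$, is only required to be such that the first three marked points do not lie over a critical value. We show in \S4.2 that the models are mixing CTP Belyi maps.

\begin{theorem}\label{main}
Let $(f,A)$ be a non-trivial regular or mixing CTP rational map.
\begin{itemize}
\item[(1)] If $\#A\ge5$, then $(f,A)$ satisfies McMullen's condition.
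\item[(2)] If $(f,A)$ is regular, then it satisfies McMullen's condition if and only if $A$ lies on a circle. Otherwise $A$ is M\"obius equivalent to a set consisting of $\infty$ and three roots of unity.
\item[(3)] If $(f,A)$ is mixing, then it fails McMullen's condition if and only if it factors through one of the models $Q$ and $R_x$.
\end{itemize}
\end{theorem}

Saenz's example shows that the bound in (1) is sharp. Part (3) classifies all mixing CTP maps; the example of Cui and Wang is a model $R_x$ with $[\Lambda_x:\Lambda]=4$. Their theorem on polynomials follows at once, see \S6.4. We also obtain a positive answer to \cite[Question 1]{BEKP} in the following range.

\begin{corollary}\label{dyn}
Let $f$ be a post-critically finite rational map whose post-critical set $P_f$ has at least five points and is different from $V_f$. If $\sigma_{f,P_f,P_f}$ is constant, then after a M\"obius conjugation, $f(z)=g(z^k)$ and $P_f\subset\mu_k\cup\{0,\infty\}$ for some $k\ge3$ and some rational map $g$.
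\end{corollary}

By Theorem \ref{main}, a non-trivial regular or mixing CTP map factors through a CTP Belyi map, except possibly when it is regular with four marked points not on a circle. The next result shows that this exception is real, and that infinitely many configurations occur in it.

\begin{theorem}\label{ex}
\begin{itemize}
\item[(1)] For every root of unity $\zeta\ne\pm1$, there is a regular CTP Belyi map whose marked set is M\"obius equivalent to $\{1,-1,\zeta,\infty\}$.
\item[(2)] There are regular CTP maps of degree sixteen, with four marked points, that do not factor through any CTP Belyi map.
\end{itemize}
\end{theorem}

\noindent
{\bf Remark}. We do not have a list of all the maps in this exceptional regular case, and we do not know which triples of roots of unity occur. Branched maps are not treated here.

\section{Basic properties}
\subsection{Branches}
Let $\pi:Y\to\cbar$ be the Galois closure of $f$, with deck group $G$. A {\bf branch} is a meromorphic function $a$ on $Y$ with $f\circ a=\pi$. There are $\deg f$ branches, and $G$ permutes them by precomposition. They all have the same degree $N$.

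Fix a local coordinate centered at each point of the target. If $f$ has local degree $m$ at $z_0$, fix a conformal germ $\psi$ with $\psi(0)=z_0$ and $f(\psi(w))=w^m$ in that coordinate. Near a point $y\in Y$ with $\pi(y)=f(z_0)$, the function $\pi$ has an $m$-th root $w$, and the branches taking the value $z_0$ at $y$ are
\begin{equation}\label{local}
a=\psi(\zeta w),\qquad\zeta\in\mu_m.
\end{equation}
We call $\zeta$ the {\bf label} of $a$ at $y$. The constant function $z_0$ is given the label $0$. For each $\eta\in\mu_m$, some element of $G$ fixes $y$ and multiplies these labels by $\eta$.

For distinct holomorphic maps $u,v:Y\to\cbar$, let $\Delta(u,v)$ be the divisor of points where $u=v$. It is the pullback of the diagonal of $\cbar\times\cbar$, so
\begin{equation}\label{count}
\deg\Delta(u,v)=\deg u+\deg v.
\end{equation}
For two branches this degree is always $2N$. If they both take the value $z_0$ at $y$, the multiplicity at $y$ is the order of $w$, which depends only on $y$ and $z_0$.

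We write $[z_1,z_2,z_3,z_4]=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}$ for the cross-ratio.

\begin{lemma}\label{limit}
Consider four distinct functions on $Y$, each a branch or a constant. Suppose that exactly $k\ge2$ of them take the value $z_0$ at $y$. If $k=2$, their cross-ratio at $y$ is $0$, $1$ or $\infty$. If $k=3$, it is the cross-ratio of the three labels and $\infty$. If $k=4$, it is the cross-ratio of the four labels.
\end{lemma}

\begin{proof}
The case $k=2$ is clear from the formula. For $k\ge3$, assume $z_0=0$ and divide the four functions by $\psi'(0)w$. This preserves the cross-ratio. By (\ref{local}), a function vanishing at $y$ now tends to its label, and any other one tends to $\infty$.
\end{proof}

\subsection{A criterion for CTP maps}
Let $(f,A)$ be non-trivial with $E\ne\emptyset$. Choose $b\in f(E)$ and $y_0\in\pi^{-1}(b)$. Replace each point of $A\cap f^{-1}(b)$ by the branch taking that value at $y_0$, and regard the other points of $A$ as constant functions. Denote by $\cA$ the resulting set of functions on $Y$, and by $\cE\subset\cA$ the set of branches in it.

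The last assertion of the next lemma is \cite[Lemma 3.4]{CW}.

\begin{lemma}\label{crit}
The following are equivalent.
\begin{itemize}
\item[(i)] $(f,A)$ is a CTP map.
\item[(ii)] All the cross-ratios of $\cA$ are constant on $Y$.
\item[(iii)] At each point of $Y$, either the functions in $\cA$ take pairwise distinct values, or all but at most one of them take the same value.
\end{itemize}
If they hold, then $f(E)=\{b\}$ and $\#(A\smm E)\le2$.
\end{lemma}

\begin{proof}
Assume (i). Move $b$ by an isotopy supported in a small disk that misses the rest of $B$. The isotopy lifts under $f$. The rational map stays the same, and $A$ becomes the set of values of $\cA$ at a point near $y_0$. So the cross-ratios are constant near $y_0$, and (ii) follows.

The cross-ratios at $y_0$ differ from $0,1,\infty$, so (ii) implies (iii) by Lemma \ref{limit}. Conversely, under (iii) the same lemma shows that the cross-ratios have no zeros on $Y$. Hence they are constant.

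Assume (ii) and (iii). A branch cannot have constant cross-ratio with three constants, so $\cA$ contains at most two constants. If $z_0$ is one of them, some branch in $\cE$ takes the value $z_0$ at a point $y$. By (iii), so does a second branch. Thus $z_0$ is a critical point and $z_0\notin E$. This proves the last assertion. Moreover, any four functions in $\cA$ include two branches, and these meet somewhere by (\ref{count}). By Lemma \ref{limit}, every cross-ratio of $A$ is therefore a cross-ratio of four points from the countable set $\{0,\infty\}\cup\bigcup_m\mu_m$.

Condition (iii) concerns only the endpoints of lifts of paths from $b$. Hence it also holds for $(\phi_0\circ f\circ\phi_1^{-1},\phi_1(A))$, for every $\phi_0$. So the composition of $\sigma_{f,A,B}$ with the projection to moduli space has countable image. Since $\tei(\cbar,B)$ is connected and the projection is a covering, $\sigma_{f,A,B}$ is constant.
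\end{proof}

\subsection{McMullen's condition}
\begin{lemma}\label{Mc}
A non-trivial CTP map with $E\ne\emptyset$ satisfies McMullen's condition if and only if, in some M\"obius coordinate, $A\smm E\subset\{0,\infty\}$ and the ratios of the branches in $\cE$ are constant. In this case $f(z)=g(z^k)$ and $E$ is contained in a coset of $\mu_k$.
\end{lemma}

\begin{proof}
A constant ratio $\lambda$ of two branches satisfies $f(\lambda z)=f(z)$. So these ratios generate a finite group $\mu_k$, and $k\ge2$ since $\#E\ge2$. McMullen's condition then holds with $s(z)=z^k$.

Conversely, let $f=g\circ s$ with $\#(s(A)\cup V_s)=3$. Since $g(V_s)\subset V_f$, the set $s(E)$ misses $V_s$. Thus $\#V_s=2$, the set $s(E)$ is one point, and $s(A\smm E)\subset V_s$. In suitable coordinates $s(z)=z^k$, and then $A\smm E\subset\{0,\infty\}$. For $a,a'\in\cE$ we have $a'(y_0)=\lambda a(y_0)$ with $\lambda\in\mu_k$. The branches $a'$ and $\lambda a$ agree over the regular value $b$, so they are equal.
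\end{proof}

If $A\smm E=\{0,\infty\}$, the ratios of the branches are cross-ratios of $\cA$. This recovers \cite[Lemma 3.7]{CW}:

\begin{corollary}\label{two}
A non-trivial CTP map with $\#(A\smm E)=2$ satisfies McMullen's condition.
\end{corollary}

\section{Examples}
\subsection{Regular case}
\noindent
{\it Proof of Theorem \ref{ex}}. (1) Choose an even integer $m$ with $\zeta^m=1$. Put $h(z)=z+1/z$ and $J=h^m$, the $m$-th power of $h$. Then $V_J=\{0,2^m,\infty\}$. If $h(z)=\zeta h(z')$, the points $z,-z,z',-1/z'$ have the same image under $J$, and
$$
\Big[z,-z,z',-\frac1{z'}\Big]=\frac{(z-z')(zz'-1)}{(z+z')(zz'+1)}
=\frac{h(z)-h(z')}{h(z)+h(z')}=[1,-1,\zeta,\infty].
$$
Mark these four points for a generic $z$. Lemma \ref{crit} shows that we get a regular CTP map.

(2) Let $S(x)=x^3(2-x)/(2x-1)$ be Saenz's map. Its critical values are $0,1,\infty$, and over each of them it has local degrees $3$ and $1$. By Lemma \ref{crit}, its regular fibers have constant cross-ratio.

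Fix $\kappa\in\CC\smm\{0,1\}$. In terms of $z=xy$ and $p=x+y$, the equation $S(x)S(y)=\kappa$ reads
$$
2p\,(z^3-\kappa)=z^3(z+4)-\kappa(4z+1).
$$
It has no solution with $z^3=\kappa$. So on this curve $p$ is a rational function of $z$, and $z$ determines the unordered pair $\{x,y\}$. We can therefore define a rational map $H$ by
$$
H(xy)=S(x)+S(y)\quad\text{whenever}\quad S(x)S(y)=\kappa.
$$
For generic $t$, let $\lambda,\lambda'$ be the roots of $\lambda^2-t\lambda+\kappa=0$. The fiber $H^{-1}(t)$ consists of the sixteen distinct products $xy$ with $S(x)=\lambda$ and $S(y)=\lambda'$. Some of these products merge as $t$ tends to any of the following values:
\begin{itemize}
\item $\pm2\sqrt\kappa$, where $\lambda$ and $\lambda'$ merge;
\item $1+\kappa$, where $\lambda\to1$ and three values of $x$ tend to $1$;
\item $\infty$, where $\lambda\to0$, three values of $x$ tend to $0$, and one value of $y$ tends to $1/2$.
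\end{itemize}
These four values are distinct, so $H$ is not a Belyi map.

For a generic $y$ put $A_y=\{xy:\,S(x)S(y)=\kappa\}$. This set lies in a regular fiber of $H$ and is a scalar multiple of a fiber of $S$. By Lemma \ref{crit}, $(H,A_y)$ is a regular CTP map.

Suppose that $H=g\circ s$ and that $(s,A_y)$ is a CTP map. Then $(s,A_y)$ is regular, so $s(A_y)$ is one point. Since $g$ is unbranched over $H(A_y)$, the map $s$ is constant on $A_{y'}$ for all $y'$ near $y$. By analytic continuation this holds for all generic $y'$. Exchanging the roles of $x$ and $y$, we see that $s$ is constant on all sixteen points of a generic fiber of $H$. Hence $g$ is a M\"obius map and $s$ is not a Belyi map. \qed

\subsection{Mixing case}
Note that $z_0+\omega z_1+\omega^2z_2=0$ if and only if $z_j=c+\omega^jr$ for some $c$ and $r$. For $r\ne0$ this means $[z_0,z_1,z_2,\infty]=[1,\omega,\omega^2,\infty]$.

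\begin{lemma}\label{Q}
If $c(c^3+r^3)=1$, then $Q(c+\omega^jr)=r^6+20c^3r^3-8c^6$ for all $j$.
\end{lemma}

\begin{proof}
It is enough to take $j=0$. Put $z=c+r$ and $F=c(c^2-cr+r^2)$, so that $zF=1$. Then $Q(z)=z^6-6z^3F-3F^2$, which expands to $r^6+20c^3r^3-8c^6$.
\end{proof}

Since $Q'(z)=6(z^4-1)^2/z^3$, the critical values of $Q$ are $\pm8$ and $\infty$.

\begin{lemma}\label{wp}
Let $x\in\CC$ with $2\theta x\notin\Lambda$. Then, identically in $y$,
$$
\sum_{j=0}^2\frac{\omega^j}{\wp(x+\omega^jy)-\wp(\theta x)}=0.
$$
\end{lemma}

\begin{proof}
The hypothesis says that $\wp'(\theta x)\ne0,\infty$. As $\theta=\omega(1-\omega)$, it also says that the three points $2\omega^kx$ are distinct and nonzero modulo $\Lambda$. We have $\pm\theta-1=2\omega^{\pm1}$. So the $j$-th term has simple poles at $y=2\omega^{\pm1-j}x$, with residues $\pm1/\wp'(\theta x)$, and no other poles. At each point $2\omega^kx$ exactly two terms have a pole, and the residues cancel. The sum is thus an elliptic function without poles, and it vanishes at $y=0$.
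\end{proof}

For $x\in\CC$, let $\Gamma_x$ be the group generated by the translations in $\Lambda$ and the maps
$$
\iota(u)=-u,\qquad\rho(u)=x+\omega(u-x).
$$
The map $\iota\circ\rho$ is a rotation of order six about $\theta x$. Its cube, composed with $\iota$, is the translation by $2\theta x$. Hence
\begin{equation}\label{group}
\Gamma_x=\{u\mapsto\theta x+\epsilon(u-\theta x)+\lambda:\ \epsilon\in\mu_6,\ \lambda\in\Lambda+2\theta x\Lambda\}.
\end{equation}
This group is discrete if and only if $x\in\QQ(\omega)$. In that case $u\mapsto\wp_x(u-\theta x)^3$ is the quotient map of $\CC$ by $\Gamma_x$. It has three critical values, with local degrees $2$, $3$ and $6$. Since $\iota\in\Gamma_x$, the map $R_x$ is a well-defined Belyi map of degree $3[\Lambda_x:\Lambda]$.

\begin{theorem}\label{models}
The models are mixing CTP maps. A mixing map that factors through a model does not satisfy McMullen's condition.
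\end{theorem}

\begin{proof}
In each model the fourth marked point is a critical point. The first three have the same image, by Lemma \ref{Q} or because $\rho\in\Gamma_x$. The cross-ratio of the four points is $[1,\omega,\omega^2,\infty]$ for all parameters; for $R_x$ this is Lemma \ref{wp}. So Lemma \ref{crit} gives the first assertion.

Suppose a mixing map factors through a model and satisfies McMullen's condition. By Lemma \ref{Mc}, the first three marked points are carried to one another by M\"obius maps that fix the fourth and do not depend on the parameter. By analytic continuation this holds on the whole parameter curve, which is irreducible. So if one of the three points tends to the fourth, all three do. But for $R_x$ exactly two of them do as $y\to2x$. For $Q$, let $c\to\infty$ with $r/c\to-1$. Then $c+\omega r$ and $c+\omega^2r$ tend to $\infty$, while $c+r\to0$. This is a contradiction.
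\end{proof}

\section{Mixing CTP maps}
In this section $(f,A)$ is a non-trivial mixing CTP map that does not satisfy McMullen's condition. By Lemma \ref{crit} and Corollary \ref{two}, we may assume that $A\smm E=\{\infty\}$. Write $\cE=\{a_0,\dots,a_{k-1}\}$, where $k\ge3$.

\subsection{Location of poles}
The ratios $(a_j-a_0)/(a_1-a_0)$ are constant by Lemma \ref{crit}. So any two of the $a_j$ generate the same function field. Let $X$ be the compact Riemann surface of this field. The $a_j$ have a common degree $n$ on $X$.

Suppose that $a_i(p)=a_j(p)=z_0$, where $p\in X$ and $i\ne j$. By (\ref{local}), near $p$ we can write $a_i=\psi(w)$ and $a_j=\psi(\zeta w)$. The map $(a_i,a_j)$ is injective on $X$ outside a finite set. Therefore:
\begin{itemize}
\item[$(*)$] $w$ is a local coordinate at $p$, and for given $i,j$ the point $p$ is determined by $z_0$ and $\zeta$.
\end{itemize}

\begin{lemma}\label{poles}
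We have $k=3$ and, after renumbering, $a_j=c+\omega^jr$ for meromorphic functions $c,r$ on $X$. For each $j$ there is exactly one point $p_j$ where $a_j$ is finite and the other two branches have poles. There is at most one common pole $p_\infty$, and there are no other poles. Moreover, $\deg c=3$.
\end{lemma}

\begin{proof}
By Lemma \ref{crit}(iii), at a pole of one $a_j$ at most one of the other branches is finite. By $(*)$ all these poles are simple. At such a point $wa_j$ tends to $0$ if $a_j$ is finite. Otherwise it tends to $\beta/\zeta_j$, where $\zeta_j$ is the label and $\beta\ne0$ is the residue of $\psi$. These limits form a figure similar to $E$.

Let $n_\infty$ be the number of common poles, and let $n_j$ be the number of points where $a_j$ is the only finite branch. Then $n=n_\infty+\sum_{i\ne j}n_i$ for every $j$. So the $n_j$ are all equal.

Suppose that they are zero. Then there is a common pole, so $E$ lies on a Euclidean circle. Let $c$ be the affine combination of $a_0$ and $a_1$, with constant coefficients, that gives the center of this circle. At every common pole $wc$ tends to $0$, so $c$ has no poles and is constant. The ratios $(a_j-c)/(a_0-c)$ are constant too. By Lemma \ref{Mc} this contradicts our assumption.

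Hence every $n_j$ is positive, and every point of $E$ is equidistant from the others. So $E$ is an equilateral triangle, and we can write $a_j=c+\omega^jr$. Where only $a_0$ is finite we have $a_2/a_1\to-\omega^2$, and at a common pole $a_1/a_0\to\omega$. By $(*)$, $n_0=1$ and $n_\infty\le1$. Finally, $c$ has a simple pole at each of $p_0,p_1,p_2$ and is finite elsewhere.
\end{proof}

The function $r$ has simple poles at $p_0,p_1,p_2$, and at $p_\infty$ if this point exists. It has no other poles. At a zero of $r$ the three branches meet, and their labels form a triangle similar to $E$. So there $a_j=\psi(\omega^jw)$, and the zero is simple. The substitution $w\mapsto\omega w$ changes $(c,r)$ into $(c,\omega r)$. As $X$ is the normalization of the irreducible curve traced by $(c,r)$, this substitution extends to an automorphism $\tau$ of order three with
$$
c\circ\tau=c,\qquad r\circ\tau=\omega r,\qquad a_j\circ\tau=a_{j+1}.
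$$
It permutes $p_0,p_1,p_2$ cyclically, and fixes each zero of $r$ with multiplier $\omega$.

\subsection{Three branches without a common pole}
\begin{lemma}\label{caseR}
If there is no common pole, then $(f,A)$ factors through a model $R_x$.
\end{lemma}

\begin{proof}
Here $n=2$ and $\deg r=3$. The fixed points of $\tau$ are the three zeros of $r$. Since $\deg c=3$, the quotient $X/\tau$ is a sphere. By the Riemann--Hurwitz formula, $X$ is a torus. It has an automorphism of order three with a fixed point, so $X=\CC/\Lambda$.

Put the origin at a critical point of $a_0$. As $a_0$ has degree two, $a_0=\phi\circ\wp$ for a M\"obius map $\phi$. If $x$ is a zero of $r$, then $\tau(u)=x+\omega(u-x)$, and hence
$$
a_j(x+y)=\phi(\wp(x+\omega^jy)).
$$
If $2\theta x\in\Lambda$, then $\tau$ commutes with $u\mapsto-u$ on $X$. Both $a_0$ and $a_1$ would then be even, although they generate the function field of $X$. So $2\theta x\notin\Lambda$. Lemma \ref{wp} gives
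$$
[a_0,a_1,a_2,\phi(\wp(\theta x))]=[1,\omega,\omega^2,\infty]=[a_0,a_1,a_2,\infty],
$$
so $\phi(\wp(\theta x))=\infty$.

The non-constant function $f\circ\phi\circ\wp=f\circ a_0$ is even and $\tau$-invariant. Thus it is invariant under $\Gamma_x$. By (\ref{group}) this forces $x\in\QQ(\omega)$, and $f\circ\phi=g\circ R_x$ for a rational map $g$. The set $\phi^{-1}(A)$ is a marked set of the model.
\end{proof}

\subsection{Three branches with a common pole}
\begin{lemma}\label{caseQ}
If there is a common pole, then $(f,A)$ factors through the model $Q$.
\end{lemma}

\begin{proof}
Let $\psi(w)=\sum_{l\ge-1}\psi_lw^l$ be the germ at $z_0=\infty$. After a translation, $\psi_0=0$.

Near $p_\infty$ we have $a_j=\psi(\omega^{-j}w)$. The relation $a_0+\omega a_1+\omega^2a_2=0$ gives $\psi_1=0$, and
$$
c=\psi_3w^3+\psi_6w^6+\cdots.
$$
Since $\deg c=3$, we get $\psi_3\ne0$.

Near $p_0$ we have $a_1=\psi(w)$ and $a_2=\psi(-\omega w)$. Hence
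$$
a_0=-\omega a_1-\omega^2a_2=-2\omega\psi_2w^2-\omega(1-\omega)\psi_3w^3+\cdots.
$$
Let $\tilde\psi$ be the germ at $a_0(p_0)=0$. Since $f\circ a_0=f\circ a_1$, a power of $\tilde\psi^{-1}(a_0)$ equals a power of $w$. So $\tilde\psi^{-1}(a_0)$ is a monomial in $w$. If $\psi_2\ne0$, this monomial has degree two and $a_0$ is an even function of $w$, contrary to $\psi_3\ne0$. Thus $\psi_2=0$.

It follows that $a_0$ has a triple zero at $p_0$. By symmetry, $a_j$ has a triple zero at $p_j$. Also $c$ has a triple zero at $p_\infty$. At each of these four points, the other three of the functions $a_0,a_1,a_2,c$ have simple poles. So
$$
c\,a_0a_1a_2=c(c^3+r^3)
$$
has no poles, and is a nonzero constant. After a scaling this constant is $1$.

Let $K$ be the field of rational functions $h$ with $h\circ a_0=h\circ a_1=h\circ a_2$. It contains $f$, and by Lemma \ref{Q} it contains $Q$. By L\"uroth's theorem, $K=\CC(s)$ for some $s$ whose degree divides $8$. At $p_0$ we have $s(\psi(w))=s(\psi(-\omega w))$, so the local degree of $s$ at $\infty$ is a multiple of $6$. Hence $\deg s=8$, $K=\CC(Q)$ and $f=g\circ Q$.
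\end{proof}

\section{Regular CTP maps}
\subsection{Two kinds of marked sets}
\begin{lemma}\label{kinds}
Let $(f,A)$ be a non-trivial regular CTP map. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $A$ lies on a circle, and wherever two branches in $\cE$ meet, all of them meet.
\item[(b)] $A$ is M\"obius equivalent to a set consisting of $\infty$ and three roots of unity.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\cE=\{a_1,\dots,a_k\}$. Let $D$ be the divisor of points where all these branches meet, and $D_i$ the divisor of points where exactly the branches other than $a_i$ meet. In both, the multiplicity is the order of $w$ in (\ref{local}). By Lemma \ref{crit}(iii),
$$
\Delta(a_i,a_j)=D+\sum_{l\ne i,j}D_l.
$$
The left side has degree $2N$ for every pair. So all the $D_i$ have the same degree.

If this degree is zero, then $D\ne0$. By Lemma \ref{limit}, $A$ is M\"obius equivalent to a set of roots of unity, and (a) holds.

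Otherwise, for every $i$, Lemma \ref{limit} gives a M\"obius map sending $a_i(y_0)$ to $\infty$ and the other points of $A$ to roots of unity. So these other points lie on a circle $C_i$ that misses $a_i(y_0)$. If $k\ge5$, then $C_1$ and $C_2$ share three points and coincide. This is impossible because $a_1(y_0)\in C_2$. Hence $k=4$ and (b) holds. A set as in (b) does not lie on a circle.
\end{proof}

\subsection{Roots of unity}
The following is \cite[Theorem 4]{M}, with the table as corrected in \cite[Table 5]{CL}.

\begin{theoremA}
Let $x_1,x_2,x_3,x_4\in\QQ\cap(0,\frac12]$ satisfy $\sin\pi x_1\sin\pi x_2=\sin\pi x_3\sin\pi x_4$. Up to interchanging the entries within a pair and interchanging the two pairs, $(x_1,x_2;x_3,x_4)$ is of the form $(\alpha,\beta;\alpha,\beta)$, or of the form $(\frac16,\alpha;\frac\alpha2,\frac{1-\alpha}2)$, or is one of the following:
$$
\renewcommand{\arraystretch}{1.35}
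\begin{array}{lll}
(\frac1{21},\frac8{21};\frac1{14},\frac3{14}),&(\frac1{14},\frac5{14};\frac2{21},\frac5{21}),&(\frac4{21},\frac{10}{21};\frac3{14},\frac5{14}),\\
(\frac1{20},\frac9{20};\frac1{15},\frac4{15}),&(\frac2{15},\frac7{15};\frac3{20},\frac7{20}),&(\frac1{30},\frac3{10};\frac1{15},\frac2{15}),\\
(\frac1{15},\frac7{15};\frac1{10},\frac7{30}),&(\frac1{10},\frac{13}{30};\frac2{15},\frac4{15}),&(\frac4{15},\frac7{15};\frac3{10},\frac{11}{30}),\\
(\frac1{30},\frac{11}{30};\frac1{10},\frac1{10}),&(\frac7{30},\frac{13}{30};\frac3{10},\frac3{10}),&(\frac1{15},\frac4{15};\frac1{10},\frac16),\\
(\frac2{15},\frac7{15};\frac16,\frac3{10}),&(\frac1{12},\frac5{12};\frac1{10},\frac3{10}),&(\frac1{10},\frac3{10};\frac16,\frac16).
\end{array}
$$
\end{theoremA}

\begin{lemma}\label{sine}
Let $x,y$ be roots of unity with $x\ne y^{\pm1}$, and let $l$ be an integer with $x^l\ne1$ and $y^l\ne1$. If
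$$
\frac{|1-x^l|}{|1-x|}=\frac{|1-y^l|}{|1-y|},
$$
then both sides equal $1$.
\end{lemma}

\begin{proof}
For a root of unity $\xi\ne1$, define $\langle\xi\rangle\in(0,\frac12]$ by $\xi=e^{\pm2\pi i\langle\xi\rangle}$. Then $|1-\xi|=2\sin\pi\langle\xi\rangle$, and the denominator of $\langle\xi\rangle$ is the order of $\xi$. So Theorem A applies to
$$
(\langle x^l\rangle,\langle y\rangle;\ \langle y^l\rangle,\langle x\rangle).
$$
Each of these two pairs has an entry whose denominator divides a denominator in the other pair. None of the fifteen listed solutions has this property.

Suppose the solution is of the second form. By symmetry, we may assume $\{\langle y^l\rangle,\langle x\rangle\}=\{\frac\alpha2,\frac{1-\alpha}2\}$. Put $\xi=y^l$. Then $x=-\xi^{\pm1}$ and $\alpha=\langle\xi^2\rangle$, where $\xi^2\ne1$. If $\langle y\rangle=\frac16$, then $\xi\in\mu_6$, so $\alpha=\frac13$. Otherwise $\langle x^l\rangle=\frac16$ and $\langle y\rangle=\alpha$. Then $y=x^{\pm2}$, so $\xi=x^{\pm2l}$ has order three, and again $\alpha=\frac13$. For $\alpha=\frac13$ the solution is also of the first form.

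Thus the two pairs coincide. As $\langle x\rangle\ne\langle y\rangle$, we get $\langle x^l\rangle=\langle x\rangle$.
\end{proof}

A set of roots of unity is a {\bf Sidon set} if the ratios of its ordered pairs of distinct elements are all different. In the next two lemmas, $\{\zeta_1,\zeta_2,\zeta_3,\zeta_4\}$ is a Sidon set with $\zeta_1=1$, and $\mu_q$ is the group it generates.

\begin{lemma}\label{interp}
If a polynomial $P$ of degree at most two satisfies $P(\zeta_i)=\zeta_i^{\,j}$ for $1\le i\le4$, then $j\equiv0$, $1$ or $2\pmod q$.
\end{lemma}

\begin{proof}
Put $l=j-1$ and $\eta_i=\zeta_i^{\,l}$. On the unit circle, $P(z)/z$ agrees with a real affine map $T(z)=\alpha_0\bar z+\alpha_1+\alpha_2z$. So $T(\zeta_i)=\eta_i$.

If $T$ is constant, all the $\eta_i$ equal $1$ and $l\equiv0\pmod q$. If $T$ has rank one, its image meets the unit circle in at most two points. The $\zeta_i$ are then the endpoints of two parallel chords. After renumbering, $\zeta_1\zeta_2=\zeta_3\zeta_4$, which is impossible in a Sidon set.

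Suppose that $T$ is invertible, and put $u_{ih}=|\eta_i-\eta_h|/|\zeta_i-\zeta_h|$. The area of a triangle inscribed in the unit circle is a quarter of the product of its sides. Hence
$$
u_{12}u_{13}u_{23}=u_{12}u_{14}u_{24}=u_{13}u_{14}u_{34}=u_{23}u_{24}u_{34}=|\det T|.
$$
Comparing the product of the first two expressions with that of the next two gives $u_{12}=u_{34}$. By Lemma \ref{sine} with $x=\zeta_1/\zeta_2$ and $y=\zeta_3/\zeta_4$, we get $u_{12}=u_{34}=1$. By symmetry all $u_{ih}$ equal $1$. So $T$ is an isometry. It fixes $1$ and the circumcenter $0$, so $T(z)=z$ or $T(z)=\bar z$. Thus $l\equiv\pm1\pmod q$.
\end{proof}

\begin{lemma}\label{rigid}
Let $\psi$ be a conformal germ at $0$ such that the cross-ratio of the four points $\psi(\zeta_iw)$ is independent of $w$. Then all the cross-ratios of the points $\psi(\zeta w)$, $\zeta\in\mu_q$, are independent of $w$.
\end{lemma}

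\begin{proof}
We may assume $\psi(w)=w+O(w^2)$. If $M_v$ is a holomorphic family of M\"obius maps, replacing $\psi(w)$ by $M_{w^q}(\psi(w))$ changes none of the cross-ratios in question. We claim that by such replacements we can arrange $\psi(w)=w+O(w^j)$ for any given $j$.

Suppose that $\psi(w)=w+\beta w^j+O(w^{j+1})$, with $j\ge2$ and $\beta\ne0$. The four points
$$
\psi(\zeta_iw)/w=\zeta_i+\beta\zeta_i^{\,j}w^{j-1}+O(w^j)
$$
have constant cross-ratio. So the vector $(\zeta_i^{\,j})$ is tangent to the M\"obius orbit of $(\zeta_i)$. This means that it is given by a polynomial of degree at most two. By Lemma \ref{interp}, $j=hq+\epsilon$ with $h\ge0$ and $\epsilon\in\{0,1,2\}$; moreover $h\ge1$ if $\epsilon\le1$. According as $\epsilon=0$, $1$ or $2$, the family
$$
M_v(z)=z-\beta v^h,\qquad M_v(z)=(1-\beta v^h)z\qquad\text{or}\qquad M_v(z)=\frac{z}{1+\beta v^hz}
$$
removes the term $\beta w^j$. The claim follows by induction.

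Hence each cross-ratio of the points $\psi(\zeta w)$ agrees with the corresponding cross-ratio of $\mu_q$ to every order in $w$. So it is constant.
\end{proof}

\subsection{Power factor}
In this subsection $(f,A)$ is a non-trivial regular CTP map and $A$ lies on a circle. Choose distinct $a_1,a_2\in\cE$ and put $D=\Delta(a_1,a_2)$. Let $\cL$ be the set of all branches that agree with $a_1$ at every point of $D$. By Lemma \ref{kinds}, $\cE\subset\cL$. Put $k=\#\cL\ge4$.

For distinct $a,a'\in\cL$ we have $\Delta(a,a')\ge D$. Both divisors have degree $2N$, so
\begin{equation}\label{same}
\Delta(a,a')=D.
\end{equation}
By Lemma \ref{crit}, the cross-ratios of $\cL$ are constant. Also, (\ref{same}) shows that $\cL$ is determined by any two of its elements. So an element $\gamma\in G$ with $\#(\gamma\cL\cap\cL)\ge2$ preserves $\cL$.

\begin{lemma}\label{polygon}
At each point $y$ of $D$, the labels of $\cL$ form a coset of $\mu_k$.
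\end{lemma}

\begin{proof}
Let $Z\subset\mu_m$ be the set of labels. Changing the root $w$, we may assume $1\in Z$. Multiplication by $\eta\in\mu_m$ is realized by an element of $G$. Therefore
\begin{equation}\label{overlap}
\#(\eta Z\cap Z)\ge2\quad\Longrightarrow\quad\eta Z=Z.
\end{equation}
Let $C=\{\eta\in\mu_m:\,\eta Z=Z\}$, so that $C\subset Z$. If $C$ is non-trivial, then for each $\zeta\in Z$ the set $\zeta Z\cap Z$ contains $\zeta C$. By (\ref{overlap}), $\zeta\in C$. Thus $Z=C=\mu_k$.

Suppose that $C$ is trivial. Then (\ref{overlap}) says that $Z$ is a Sidon set. Choose four of its elements, including $1$, and let $\mu_q$ be the group they generate. By Lemma \ref{rigid}, the branches with labels in $\mu_q$ have constant cross-ratios near $y$, and hence on $Y$. By Lemma \ref{crit} they define a regular CTP map, whose marked set is M\"obius equivalent to $\mu_q$. By Lemma \ref{kinds}, these branches all meet wherever two of them do. Four of them belong to $\cL$, so they all meet at every point of $D$, and all belong to $\cL$. Hence $\mu_q\subset Z$, which is impossible for a Sidon set.
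\end{proof}

\begin{lemma}\label{power}
The map $(f,A)$ satisfies McMullen's condition.
\end{lemma}

\begin{proof}
By Lemmas \ref{polygon} and \ref{limit}, we can write $\cL=\{e_\zeta:\zeta\in\mu_k\}$ so that, for every $y$ outside $D$, there is a M\"obius map $M_y$ with $M_y(\zeta)=e_\zeta(y)$ for all $\zeta$. Put
$$
c_0(y)=M_y(0),\qquad c_\infty(y)=M_y(\infty).
$$
These are rational expressions in three of the branches, so they extend to holomorphic maps $Y\to\cbar$. They take different values outside $D$. We claim that they also take different values at each point $y_1$ of $D$.

Choose the coordinate so that the branches in $\cL$ vanish at $y_1$ and $\psi'(0)=1$. As $y\to y_1$, the M\"obius map $w^{-1}M_y$ converges on $\mu_k$ to the distinct labels. So it converges to a M\"obius map $M$, which by Lemma \ref{polygon} sends $\mu_k$ onto a coset of $\mu_k$. Such a map preserves the unit circle, and preserves or reverses the cyclic order. Hence $M(z)=\eta z^{\pm1}$ for some $\eta$. It follows that one of $c_0/w$ and $c_\infty/w$ tends to $0$ and the other tends to $\infty$. By (\ref{local}), both $c_0$ and $c_\infty$ are meromorphic functions of $w$. So exactly one of them vanishes at $y_1$, and the claim is proved.

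Now (\ref{count}) gives $\deg c_0+\deg c_\infty=0$, so both maps are constant. In a coordinate with $c_0=0$ and $c_\infty=\infty$, every $M_y$ is linear and $e_\zeta=\zeta e_1$. Lemma \ref{Mc} completes the proof.
\end{proof}

\subsection{Conclusion}
\noindent
{\it Proof of Theorem \ref{main}}. Part (2) follows from Lemmas \ref{Mc}, \ref{kinds} and \ref{power}. Part (3) follows from Theorem \ref{models} and Lemmas \ref{caseR} and \ref{caseQ}. In both parts, failure of McMullen's condition forces $\#A=4$. This gives (1). \qed

\vskip 0.24cm
\noindent
{\it Proof of Corollary \ref{dyn}}. We have $P_f=V_f\cup f(P_f)$ and $P_f\ne V_f$, so the regular set of $(f,P_f)$ is non-empty. Apply Theorem \ref{main}(1) and Lemma \ref{Mc}, and rescale. Since $\#P_f\ge5$, we have $k\ge3$. \qed

\vskip 0.24cm
Finally, we relate Theorem \ref{main} to the results of \cite{CW}. Let $f$ be a polynomial. In the regular case all branches meet over $\infty$, so $A$ lies on a circle by Lemma \ref{limit}. In the mixing case $f$ cannot factor through a model: the models have degree at least $8$ and local degrees at most $6$, so they have no totally ramified point. This recovers \cite[Theorem 2.1]{CW}.

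The mixing example in \cite[\S4.2]{CW} has degree $12$ and fails McMullen's condition, so it factors through a model. The degree of $Q$ does not divide $12$, and $[\Lambda_x:\Lambda]\ge3$ for every model $R_x$. Hence that example is, up to M\"obius maps, a model $R_x$ with $[\Lambda_x:\Lambda]=4$.

\end{document}
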